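\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\OPT}{OPT}

\title{Faster LPs without Dynamic Matrix Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Song, Weinstein and Zhang proved that a linear program with $n$ variables can be solved to relative accuracy $\delta$ in expected time $O^*(n^{\omega}+n^{2.5-\alpha/2}+n^{2+1/18})\log(n/\delta)$, where $\omega$ is the exponent of matrix multiplication and $\alpha$ is the dual exponent. We give a short, self-contained proof that maintains no matrix inverse.

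One projection turns the search for a long interior point step into a matrix game whose payoff matrix has bounded norm. The multiplicative weights method of Carmon, Jin, Sidford and Tian solves this game accurately enough in $O(n^2\log^2 n)$ time, and the resulting step multiplies the duality gap by $15/16$. The total time is $O^*(n^{\omega})\log(n/\delta)$, a bound recently reached by Song through a more involved argument.
\end{abstract}

\section{Introduction}

\emph{Linear programming} is the problem of computing $\min_{Ax=b,\,x\ge0}c^\top x$, where $A\in\R^{d\times n}$ and $d\le n$. Interior point methods \cite{k84,r88} reach relative accuracy $\delta$ in $O(\sqrt n\log(n/\delta))$ Newton steps. Each step projects onto $\ker(AD)$ for a new positive diagonal matrix $D$. Computing that projection takes $O^*(n^\omega)$ time, where $O^*$ hides $n^{o(1)}$ factors, so the plain method is slower than matrix multiplication by a factor of $\sqrt n$.

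\paragraph{Maintaining the projection}
The traditional remedy is to update the projection lazily. In this way Vaidya \cite{v89} obtained the exponent $2.5$, and Cohen, Lee and Song \cite{cls19} obtained $\max\{\omega,\,2.5-\alpha/2,\,2+1/6\}$. Jiang, Song, Weinstein and Zhang \cite{jswz20} lowered the last term to $2+1/18$ by combining several levels of lazy updates with sketching. Song \cite{s26} recently removed both extra terms for box-constrained programs with $n=O(d)$. He replaces the Newton steps by a randomized coordinate method, which is supported by four data structures.

We give a simpler proof of the theorem of \cite{jswz20}. It also removes both extra terms.

\begin{theorem}[Main result, informal version of Theorem~\ref{thm:main}]\label{thm:informal}
A linear program with $n$ variables and no redundant constraints can be solved to relative accuracy $\delta$ in expected time
\[
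O^*(n^\omega)\cdot\log(n/\delta)\ \le\ O^*(n^{\omega}+n^{2.5-\alpha/2}+n^{2+1/18})\cdot\log(n/\delta).
\]
\end{theorem}

The proof consists of two lemmas and a standard initialization. The first lemma is a known algorithm for matrix games \cite{cjst20}, which we prove in full. The second says that a single such game yields a step that shrinks the duality gap by a constant factor. This reduction is our contribution. The only result used without proof is that matrices can be multiplied and inverted in $O^*(n^\omega)$ time.

\paragraph{Organization}
Section~\ref{sec:game} presents the game solver. Section~\ref{sec:background} discusses earlier proofs and the ideas we take from them. Section~\ref{sec:overview} states the main theorem formally and gives the algorithm. After the preliminaries in Appendix~\ref{app:prelim}, we analyze the step in Appendix~\ref{app:opt} and the game solver in Appendix~\ref{app:game}. Appendix~\ref{app:combine} finishes the proof.

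\section{Solving matrix games via single-entry updates}\label{sec:game}

Let $\Delta_n:=\{y\in\R^n: y\ge0,\ \one^\top y=1\}$. Our only subroutine looks for $y\in\Delta_n$ with $My\ge0$, up to an additive error. This is a zero-sum game in which one player chooses the columns of $M$ and the other chooses the rows.

\begin{lemma}[Game solver, after \cite{cjst20}]\label{lem:game}
Suppose that every row and every column of $M\in\R^{m\times n}$ has $\ell_2$ norm at most $1$, and that $My^*\ge0$ for some $y^*\in\Delta_n$. For $\epsilon\in(0,1]$, \textsc{Game}$(M,\epsilon)$ (Algorithm~\ref{alg:game}) returns $y\in\Delta_n$ with $My\ge-\epsilon\one$ in expected time $O(mn+\epsilon^{-2}\log^2(2mn))$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Game solver. Every draw uses fresh randomness.}\label{alg:game}
\begin{algorithmic}[1]
\Procedure{Game}{$M,\epsilon$} \Comment{Lemma~\ref{lem:game}}
  \State $\eta\gets\epsilon/10$, \ $T\gets\lceil\eta^{-2}\ln(4mn)\rceil$
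  \State $B\gets M$ with all entries of absolute value below $2\eta$ replaced by $0$
  \Repeat
    \State $p\gets\one\in\R^m$, \ $q\gets\one\in\R^n$
    \For{$\tau=1,\dots,T$}
      \State Draw $i_\tau$ from $p/\|p\|_1$ and $j_\tau$ from $q/\|q\|_1$
      \State \textsc{Nudge}$(p,-Be_{j_\tau})$, \ \textsc{Nudge}$(q,B^\top e_{i_\tau})$
    \EndFor
    \State $y\gets\frac1T\sum_\tau e_{j_\tau}$
  \Until{$My\ge-\epsilon\one$}
  \State \Return $y$
\EndProcedure
\Procedure{Nudge}{$w,g$} \Comment{Claim~\ref{cla:nudge}}
  \State Draw index $k$ with probability $g_k^2$, and no index with probability $1-\|g\|_2^2$
  \State If an index $k$ was drawn, set $w_k\gets(1+\eta/g_k)\,w_k$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{One weight per round}
In the algorithm of Grigoriadis and Khachiyan \cite{gk95}, a player who sees the payoff vector $g$ multiplies every weight $w_k$ by about $1+\eta g_k$. A round then takes linear time. Carmon, Jin, Sidford and Tian \cite{cjst20} observed that when $\|g\|_2\le1$, it is enough to change one random weight. The expected change stays the same, and the variance of each multiplier is at most $\eta^2$, which the usual analysis can absorb.

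\paragraph{Application to the LP setting}
We will need accuracy $\epsilon=\Theta(1/n)$, and hence $O(n^2\log n)$ rounds. Our payoff matrix is essentially a projection, so its rows and columns have bounded norm even though they are dense. By Lemma~\ref{lem:game}, the whole game costs only $O(n^2\log^2n)$.

\section{Background}\label{sec:background}

\subsection{Earlier proofs}

The proof in \cite{jswz20} builds on \cite{cls19,lsz19,b20}. It needs a robust central path method, a sketch of the Newton step, a multi-level inverse data structure, an amortized analysis of each level, and a procedure that restores feasibility. Van den Brand \cite{b21} replaced most of the data structure analysis by a reduction to known algorithms for dynamic matrix inverse. That route still relies on those algorithms, on the sketch and on the robust central path. Lee and Vempala \cite{lv21} gave a short self-contained treatment of the weaker bound with $2+1/6$.

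The closest work is that of Song \cite{s26}. He expresses the next central point as the root of a nonlinear fixed-point equation built from a projection. He approximates this root by random coordinate updates and measures progress with a Bregman divergence. The updates use data structures for exact inner products, dyadic proposals, exact $\ell_2$ sampling and entry states. His cost per logarithmic factor of accuracy is $O(n^\omega+n^2\log n)$, whose second term is smaller than ours by a factor of $\log n$.

\subsection{Optimization: The wide neighborhood}

We work in a classical neighborhood of the central path \cite{kmy89}, which bounds the products $x_is_i$ only from below.

\begin{definition}[Balanced pair]\label{def:balanced}
A pair $x,s\in\R^n$ is \emph{feasible} if $x,s>0$, $Ax=b$ and $s\in c+\range(A^\top)$. Its \emph{gap} is $x^\top s$. A feasible pair is \emph{balanced} if $x_is_i\ge x^\top s/(2n)$ for all $i$.
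\end{definition}

\paragraph{Our approach}
From \cite{s26} we take the plan of computing one projection per constant-factor step and leaving the rest to cheap random updates. Alternating projections with a first-order routine is also the pattern of Chubanov's rescaling method \cite{c15}. The difference here is that we never approximate the central point. We use it only as a witness that a system of \emph{linear} inequalities over the simplex is feasible. Any crude solution of that system gives a good step, and Lemma~\ref{lem:game} finds one. We have not seen this reduction in earlier work.

\section{Technical Overview}\label{sec:overview}

\begin{theorem}[Main result]\label{thm:main}
Let $A\in\R^{d\times n}$ have full row rank, with $n\ge2$. Suppose that $\{x\ge0:Ax=b\}$ is nonempty and that all its points satisfy $\|x\|_1\le R$. There is a randomized algorithm that, given $A,b,c,R$ and $\delta\in(0,1]$, outputs $x\ge0$ with
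\[
c^\top x\le\min_{Ax'=b,\,x'\ge0}c^\top x'+\delta\|c\|_\infty R
\qquad\text{and}\qquad
\|Ax-b\|_1\le\delta\,(R\|A\|_1+\|b\|_1)
\]
in expected time $O(n^{\omega+o(1)}+n^2\log^2n)\cdot\log(n/\delta)$.
\end{theorem}

These are the output guarantees of \cite[Theorem 4.1]{jswz20}. The time bound stated there, for parameters $0<a\le\alpha$ and $0<\wt a\le\alpha a$, is
\[
O\big(n^{\omega+o(1)}+n^{2.5-a/2+o(1)}+n^{1.5+a-\wt a/2+o(1)}+n^{0.5+a+(\omega-1)\wt a}\big)\cdot\log(n/\delta).
\]
Since $\omega\ge2$, our time is within the first term alone. So Theorem~\ref{thm:main} gives that bound for every choice of $a$ and $\wt a$, and it also gives Theorem~\ref{thm:informal}.

\subsection{Our step}

Rescale a balanced pair so that $x$ and $s$ become the same vector $v$, with $v\ge\one$ and $\|v\|_2^2=2n$. Let $P$ project onto the kernel of the rescaled constraint matrix. The pairs that satisfy the equality constraints are then
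\[
(x',s')=(v+Ph,\ v+(I-P)h),\qquad h\in\R^n .
\]
The central point with $x'_is'_i=1$ for all $i$ has three properties:
\[
x'^\top s'=n,\qquad x'+s'\ge2\cdot\one,\qquad x',s'\ge0 .
\]
All three are linear in $h$, because $Ph$ and $(I-P)h$ are orthogonal. The first two say that $h$ lies in a simplex. The third is a game over that simplex. It suffices to satisfy the third up to an additive error of $1$, and then to move one eighth of the way to $(x',s')$.

\begin{algorithm}[ht]
\caption{One step. Vector operations act coordinate-wise.}\label{alg:step}
\begin{algorithmic}[1]
\Procedure{Step}{$A,x,s$} \Comment{Lemma~\ref{lem:step}}
  \State $t\gets x^\top s/(2n)$, \ $v\gets\sqrt{xs/t}$, \ $\rho\gets\|v-\one\|_2^2$, \ $D\gets\diag(\sqrt{x/s})$
  \State $P\gets I-DA^\top(AD^2A^\top)^{-1}AD$ \Comment{projection onto $\ker(AD)$}
  \State Let $h(y):=\rho\,y/v+2(\one-v)$
  \State $M\gets$ the $2n\times n$ matrix with columns $\dfrac1\rho\begin{pmatrix}v+Ph(e_j)\\ v+(I-P)h(e_j)\end{pmatrix}$, \ $j=1,\dots,n$
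  \State $y\gets\textsc{Game}(M/25,\ 1/(25n))$ \label{line:game}
  \State $\wt x\gets v+\frac18Ph(y)$, \ $\wt s\gets v+\frac18(I-P)h(y)$
  \State \Return $(\sqrt t\,D\wt x,\ \sqrt t\,D^{-1}\wt s)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One step]\label{lem:step}
Let $A$ have full row rank and let $(x,s)$ be balanced. Then \textsc{Step}$(A,x,s)$ (Algorithm~\ref{alg:step}) returns a balanced pair with gap $\frac{15}{16}x^\top s$, in expected time $O(n^{\omega+o(1)}+n^2\log^2n)$.
\end{lemma}

\subsection{Putting it all together}

Adding two variables and one constraint gives a program with an explicit balanced pair. After $O(\log(n/\delta))$ calls to \textsc{Step}, its gap is small enough that we can read off the required solution. Multiplying by the cost in Lemma~\ref{lem:step} gives the time in Theorem~\ref{thm:main}.

\appendix
\section*{Appendix}

\section{Preliminaries}\label{app:prelim}

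\paragraph{Notation}
Products, quotients, square roots and inequalities of vectors are coordinate-wise. We write $\one$ for the all-ones vector, $e_j$ for the $j$th unit vector, and $\|M\|$ for the spectral norm. The norm $\|A\|_1$ may be read either as the sum of all $|A_{ij}|$ or as the largest $\ell_1$ norm of a column. We use only $\|A\one\|_1\le n\|A\|_1$, which holds for both.

\paragraph{Model}
As in \cite{jswz20,s26}, time counts exact operations on real numbers, including square roots and random draws. Matrices of order at most $n$ can be multiplied, and positive definite ones inverted, in $O(n^{\omega+o(1)})$ time \cite{s69,bh74}.

We include proofs of two classical facts.

\begin{fact}[Weak duality]\label{fac:gap}
If $(x,s)$ is feasible, $z\ge0$ and $Az=b$, then $c^\top x\le c^\top z+x^\top s$.
\end{fact}
\begin{proof}
Since $c-s\in\range(A^\top)$ and $A(x-z)=0$, we have $c^\top(x-z)=s^\top(x-z)\le s^\top x$.
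\end{proof}

\begin{fact}[Central point]\label{fac:center}
For every subspace $L\subseteq\R^n$ and every $v>0$, there are positive vectors $x^*\in v+L$ and $s^*\in v+L^\perp$ with $x^*s^*=\one$.
\end{fact}
\begin{proof}
Each term of $\sum_i(v_iz_i-\ln z_i)$ is bounded below and tends to $\infty$ as $z_i\to0$ or $z_i\to\infty$. So the sum has a minimizer $x^*$ on the nonempty set $\{z\in v+L:z>0\}$. Its gradient $v-\one/x^*$ at that point lies in $L^\perp$. Take $s^*:=\one/x^*$.
\end{proof}

\section{Optimization}\label{app:opt}

This section proves Lemma~\ref{lem:step}, in the notation of Algorithm~\ref{alg:step}. Because $(x,s)$ is balanced, $v\ge\one$ and $\|v\|_2^2=2n$. Hence
\begin{equation}\label{eq:rho}
\rho=3n-2\cdot\one^\top v\le n,
\qquad
\rho\ge(\|v\|_2-\|\one\|_2)^2=(\sqrt2-1)^2n\ge n/6 .
\end{equation}
Since $h$ is affine, every $y\in\Delta_n$ satisfies
\begin{equation}\label{eq:My}
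\rho My=\begin{pmatrix}v+Ph(y)\\ v+(I-P)h(y)\end{pmatrix}.
\end{equation}
We first check that the call on Line~\ref{line:game} meets the hypotheses of Lemma~\ref{lem:game}.

\begin{claim}[Properties of the game]\label{cla:M}
\leavevmode
\begin{enumerate}
\item $\|M\|\le25$, and $M$ can be formed from $P$ in $O(n^2)$ time.
\item $My^*\ge0$ for some $y^*\in\Delta_n$.
\end{enumerate}
\end{claim}
\begin{proof}
\textbf{Part 1.} By the definition of $h$,
\[
M=Q\diag(v)^{-1}+\frac1\rho\,u\one^\top,
\qquad\text{where}\quad
Q:=\begin{pmatrix}P\\ I-P\end{pmatrix},\quad
u:=\begin{pmatrix}v\\ v\end{pmatrix}+2Q(\one-v).
\]
This formula can be evaluated in $O(n^2)$ time. As $P$ is an orthogonal projection, $Q^\top Q=I$. So $\|u\|_2\le2\sqrt n+2\sqrt\rho\le4\sqrt n$. Using $v\ge\one$ and Eq.~\eqref{eq:rho}, we get $\|M\|\le1+4n/\rho\le25$.

\textbf{Part 2.} Take $x^*,s^*$ from Fact~\ref{fac:center} with $L=\range(P)$, and set
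\[
y^*:=v\,(x^*+s^*-2\cdot\one)/\rho .
\]
Since $x^*_is^*_i=1$, we have $x_i^*+s_i^*\ge2$, so $y^*\ge0$. Expanding $(x^*-v)^\top(s^*-v)=0$ gives $v^\top(x^*+s^*)=3n$, so $\one^\top y^*=1$ by Eq.~\eqref{eq:rho}. Finally, $h(y^*)=(x^*-v)+(s^*-v)$, where the first summand lies in $L$ and the second in $L^\perp$. By Eq.~\eqref{eq:My}, the two halves of $\rho My^*$ are $x^*$ and $s^*$, which are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The spectral norm bounds the norm of every row and column. So by Claim~\ref{cla:M} and Lemma~\ref{lem:game}, Line~\ref{line:game} returns $y\in\Delta_n$ with $My\ge-\one/n$ in expected time $O(n^2\log^2n)$. All other lines take $O(n^{\omega+o(1)})$ time. Write $h=h(y)$.

\textbf{Products.} Since $\rho\le n$, Eq.~\eqref{eq:My} shows that $v+Ph\ge-\one$ and $v+(I-P)h\ge-\one$. Together with $v\ge\one$, this gives
\[
\wt x=\tfrac78v+\tfrac18(v+Ph)\ge\tfrac34\one,
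\qquad\text{and likewise}\qquad
\wt s\ge\tfrac34\one .
\]
Since $y\ge0$, we also have $\wt x+\wt s=2v+\frac18h\ge\frac74v+\frac14\one\ge2\cdot\one$. Expanding $(\wt x_i-\frac34)(\wt s_i-\frac34)\ge0$ now yields
\[
\wt x_i\wt s_i\ge\tfrac34(\wt x_i+\wt s_i)-\tfrac9{16}\ge\tfrac{15}{16}.
\]

\textbf{Gap.} We have
\[
\wt x^\top\wt s=2n+\tfrac18v^\top h=2n+\tfrac18(\rho+2\cdot\one^\top v-4n)=\tfrac{15}{16}\cdot2n,
\]
where the first step uses $Ph\perp(I-P)h$, the second uses $\one^\top y=1$, and the third uses Eq.~\eqref{eq:rho}.

\textbf{Feasibility.} Since $x=\sqrt t\,Dv$ and $s=\sqrt t\,D^{-1}v$, the returned vectors are
\[
x+\tfrac{\sqrt t}8DPh
\qquad\text{and}\qquad
s+\tfrac{\sqrt t}8D^{-1}(I-P)h .
\]
They are positive because $\wt x$ and $\wt s$ are. They form a feasible pair because $ADP=0$ and the columns of $D^{-1}(I-P)$ lie in $\range(A^\top)$. Their products are $t\wt x_i\wt s_i\ge\frac{15}{16}t$, and their gap is $\frac{15}{16}\cdot2nt=\frac{15}{16}x^\top s$. So the pair is balanced.
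\end{proof}

\section{Game solver: correctness and running time}\label{app:game}

This section proves Lemma~\ref{lem:game}, in the notation of Algorithm~\ref{alg:game}. Every vector $g$ passed to \textsc{Nudge} has $\|g\|_2\le1$, and its nonzero entries satisfy $|g_k|\ge2\eta$. So the draw is well defined, and the multiplier $1+\eta/g_k$ is at least $1/2$. In particular, the weights stay positive.

\begin{claim}[One nudge]\label{cla:nudge}
If \textsc{Nudge}$(w,g)$ changes $w$ to $w'$, then for every $k$,
\[
\E[w_k'/w_k]=1+\eta g_k
\qquad\text{and}\qquad
\E[w_k/w_k']\le\exp(-\eta g_k+2\eta^2).
\]
\end{claim}
\begin{proof}
Both statements are clear if $g_k=0$. Otherwise the first expectation is $1+g_k^2\cdot\eta/g_k$, and the second is
\[
1+g_k^2\Big(\frac1{1+\eta/g_k}-1\Big)=1-\eta g_k+\frac{\eta^2}{1+\eta/g_k}\le1-\eta g_k+2\eta^2\le\exp(-\eta g_k+2\eta^2).\qedhere
\]
\end{proof}

\begin{claim}[One trial]\label{cla:trial}
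Each pass through the repeat loop ends with $My\ge-\epsilon\one$ with probability at least $1/2$.
\end{claim}
\begin{proof}
After $\tau$ rounds, define
\[
W:=\|p\|_1\|q\|_1,
\qquad
Z_{k,l}:=\frac1{p_kq_l}\exp\Big(\eta\sum_{r\le\tau}(B_{i_r,l}-B_{k,j_r})\Big).
\]
Initially $W=mn$ and $Z_{k,l}=1$. We bound the growth of both in one round.

Condition on the previous rounds, and let $\gamma:=p^\top Bq/W$. The new $p$ depends on $j_\tau$ and the first nudge, and the new $q$ depends on $i_\tau$ and the second nudge, so the two are independent. By the first part of Claim~\ref{cla:nudge}, in expectation $\|p\|_1$ is multiplied by $1-\eta\gamma$ and $\|q\|_1$ by $1+\eta\gamma$. So $W$ is multiplied in expectation by $1-\eta^2\gamma^2\le1$.

Now condition also on $i_\tau$ and $j_\tau$. The two nudges are still independent. By the second part of Claim~\ref{cla:nudge}, $Z_{k,l}$ is multiplied in expectation by at most
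\[
e^{\eta(B_{i_\tau,l}-B_{k,j_\tau})}\cdot e^{\eta B_{k,j_\tau}+2\eta^2}\cdot e^{-\eta B_{i_\tau,l}+2\eta^2}=e^{4\eta^2}.
\]

After $T$ rounds we therefore have $\E[W]\le mn$ and $\E[\sum_{k,l}Z_{k,l}]\le mn\,e^{4\eta^2T}$. By Markov's inequality, with probability at least $1/2$ neither quantity exceeds four times its bound. Assume this event, and let $z:=\frac1T\sum_\tau e_{i_\tau}\in\Delta_m$. For all $k$ and $l$,
\[
\exp\big(\eta T\,((B^\top z)_l-(By)_k)\big)=p_kq_lZ_{k,l}\le WZ_{k,l}\le(4mn)^2e^{4\eta^2T}\le e^{6\eta^2T},
\]
where the last step uses the choice of $T$. Thus $(By)_k\ge(B^\top z)_l-6\eta$. Averaging over $l$ with weights $y^*_l$ gives $(By)_k\ge z^\top By^*-6\eta$. Since $B$ and $M$ differ by at most $2\eta$ in each entry,
\[
(My)_k\ge z^\top My^*-10\eta\ge-\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
The loop stops only on a correct answer. By Claim~\ref{cla:trial}, it makes at most two passes in expectation.

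In $O(mn)$ time, precompute the prefix sums of the squared entries along each row and each column of $B$. The draw in \textsc{Nudge} is then a binary search. Keep $p$ and $q$ in binary trees of partial sums, so that drawing an index or changing a weight also takes logarithmic time. One pass, including the final test, then costs $O(mn+T\log(2mn))$, where $T=O(\epsilon^{-2}\log(2mn))$.
\end{proof}

\section{Combining the game solver with optimization}\label{app:combine}

It remains to find a starting pair. We use a standard embedding with an artificial variable; compare \cite{ytm94,cls19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R=0$, output $0$. Otherwise divide $x$ and $b$ by $R$, and divide $c$ by $\|c\|_\infty$ unless $c=0$. So we may assume that $R=1$ and $\|c\|_\infty\le1$. Let $\OPT$ be the optimal value. It suffices to find $x\ge0$ with $c^\top x\le\OPT+\delta$ and $\|Ax-b\|_1\le\delta(\|A\|_1+\|b\|_1)$.

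\textbf{Initialization.} Put $N:=n+2$ and $K:=3N/\delta$, and consider the program in $N$ variables
\[
\min\ c^\top x+K\theta
\quad\text{subject to}\quad
Ax+\theta(Nb-A\one)=b,\quad
\one^\top x+\sigma+\theta=1,\quad
(x,\sigma,\theta)\ge0 .
\]
Its constraint matrix has full row rank, since $A$ does and $\sigma$ occurs only in the last equation. The point $\one/N$ satisfies the constraints. The last row of the constraint matrix is $\one^\top$, so this point forms a feasible pair with $s:=(c,0,K)+3K\one$. All entries of $s$ lie in $[2K,4K]$. Hence the pair is balanced, and its gap is at most $4K$.

\textbf{Iterations.} Call \textsc{Step} on this program $\lceil\log_{16/15}(4K/\delta)\rceil=O(\log(n/\delta))$ times. By Lemma~\ref{lem:step}, the expected time is as claimed, and the final pair is feasible with gap at most $\delta$. Let $(x,\sigma,\theta)$ be its primal point, and output $x$.

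\textbf{Accuracy.} If $z$ is optimal for the original program, then $(z,1-\|z\|_1,0)$ satisfies the new constraints. So Fact~\ref{fac:gap} gives
\[
c^\top x+K\theta\le\OPT+\delta .
\]
In particular, $c^\top x\le\OPT+\delta$. Since $c^\top x\ge-1$ and $\OPT\le1$, we also get $K\theta\le3$, that is, $\theta\le\delta/N$. Therefore
\[
\|Ax-b\|_1=\theta\,\|Nb-A\one\|_1\le\delta\,(\|b\|_1+\|A\|_1).\qedhere
\]
\end{proof}

\end{document}
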